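\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\def\t{\otimes}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\qLie}{\mathsf{qLie}}
\newcommand{\LieC}{\Lie(\Cb)}
\newcommand{\oLie}{\mathit{Lie}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\LACC}{{\rm (LACC)}}

\begin{document}

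\title[Algebraic exponentiation and internal Lie algebras]{Algebraic exponentiation characterises internal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Mart\'inez and Gray proved that Lie algebras in an additive, cocomplete, closed symmetric monoidal category form a locally algebraically cartesian closed category. We show that the tensor product needs no unit, and that the theorem then has a converse. The algebras over an additive operad without constants are locally algebraically cartesian closed if and only if they are action representable, if and only if they are the Lie algebras for a closed symmetric tensor product, possibly without unit. We also determine, over an arbitrary field, all locally algebraically cartesian closed varieties with finitely many multilinear operations of arity at least two.
\end{abstract}

\maketitle

\section{Introduction}
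A \emph{point} over an object $B$ of a finitely complete category is a split epimorphism onto $B$ with a chosen section. Points over $B$ form a category $\Pt_B$, and pulling back along a morphism $E\to B$ gives a functor $\Pt_B\to\Pt_E$. When all these functors have right adjoints, the category is called \emph{locally algebraically cartesian closed}, or \LACC{} \cite{Bourn-Gray,Gray2012}. A pointed protomodular category is \LACC{} if and only if every kernel functor $\Ker_B$, defined on $\Pt_B$, has a right adjoint \cite[Theorem~5.1]{Gray2012}. Such a category is \emph{action representable} \cite{BJK} if, for each object $X$, the functor sending $B$ to the set of isomorphism classes of split extensions of $B$ with kernel $X$ is representable.

Gray showed that Lie algebras over a commutative ring are \LACC{} \cite{GrayLie}. Garc\'ia-Mart\'inez and Gray \cite{GG} extended this to the category $\LieC$ of Lie algebras in any additive, cocomplete, closed symmetric monoidal category $\Cb$, and pointed out that the relation between \LACC{} and action representability was not understood.

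The known converses concern algebras over a field. Garc\'ia-Mart\'inez and Van der Linden \cite{GV} proved, with the help of a computer, that \LACC{} singles out Lie algebras among the non-abelian varieties with one multilinear operation over an infinite field of characteristic different from $2$. For one multiplication, similar characterisations are known through action representability \cite{GTVV} and through ideals and subalgebras \cite{DG}. The question of several multiplications was raised in \cite{GTVV}. Mancini \cite{Mancini} has recently answered it for action representable operadic varieties in characteristic different from $2$ whose multiplications are all commutative, all anticommutative, or, over an infinite field, one of each.

Our aim is to turn the theorem of \cite{GG} into a classification. Let $\C$ be an additive category with kernels, having either countable products or countable coproducts. Let $T$ be an operad on $\C$, in a sense which includes all operads without constants in the categories considered in \cite{GG}. Theorem~\ref{theorem:main} states that the following are equivalent:
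\begin{itemize}
\item the category of $T$-algebras is \LACC;
\item the category of $T$-algebras is action representable;
\item $T$ is the Lie operad of a closed symmetric tensor product on $\C$, not necessarily having a unit.
\end{itemize}
In particular, the associativity, symmetry and closedness of the tensor product are consequences of \LACC. The hypothesis on products or coproducts is needed only to obtain \LACC{} from the other two conditions, and there it cannot be omitted (Example~\ref{ex:fd}). Dropping the unit gives new \LACC{} categories (Example~\ref{ex:weights}).

Over a field, we deduce the classification of the action representable operadic varieties with finitely many multiplications, with no restriction on their symmetry or on the field (Corollary~\ref{cor:operadic}). For \LACC{} we also treat identities which are not multilinear, including those over finite fields (Theorem~\ref{theorem:varieties}). No computer is used. In characteristic $2$ we find three non-abelian varieties, which corrects the list of two given in \cite{GV} and quoted in \cite{GG}. We do not settle whether \LACC{} implies action representability in an arbitrary semi-abelian category.

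The approach is as follows. Each of the two categorical conditions forces every operation to be, in a unique way, a sum of right-normed composites of binary ones. In arity three this provides an associator satisfying the hexagon axiom, and in arity four it gives the pentagon axiom. Comparing two expansions in arity four is also the source of the polynomial equations in \cite{GV}. Once they are replaced by the pentagon equation, the finite-dimensional case can be settled using a theorem of Davydov \cite{Davydov}. In the other direction we combine the coinduced modules of \cite{GrayLie} with the lifting of adjoints used in \cite{GG}.

Section~\ref{algebras} introduces the algebras we work with. In Section~\ref{combs} we recover a tensor product from an operad, and in Section~\ref{actions} we prove the main theorem. Section~\ref{varieties} deals with arbitrary varieties over a field, and Section~\ref{examples} contains examples.

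\section{Internal algebras}\label{algebras}
Throughout, $\C$ is an additive category with kernels. (Kernels are implicit in \cite{GG}, since \LACC{} presupposes finite limits.) Idempotents split in $\C$, so a retract of a representable functor is representable. We write $S+x$ for a set $S$ with a new element $x$ adjoined.

A \emph{symmetric semigroupal structure} $\Cb=(\C,\t,\alpha,\sigma)$ consists of a functor $\t\colon\C\times\C\to\C$, additive in each variable, and natural isomorphisms
\[
\alpha\colon X\t(Y\t Z)\to(X\t Y)\t Z,\qquad \sigma\colon X\t Y\to Y\t X
\]
satisfying $\sigma^2=\id$, the pentagon axiom, and the hexagon axiom $\alpha\sigma\alpha=(\sigma\t\id)\alpha(\id\t\sigma)$. It is \emph{closed} if each $X\t-$ has a right adjoint $(-)^X$. By the coherence theorem \cite{MacLane}, which does not require a unit, the tensor product of a non-empty finite family is well defined. This allows us to write multilinear equations between morphisms using elements.

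As in \cite{GG}, a \emph{Lie algebra} in $\Cb$ is an object $X$ with a bracket $b\colon X\t X\to X$ such that
\[
b(\id+\sigma)=0,\qquad b(\id\t b)(\id+\sigma\alpha+(\sigma\alpha)^2)=0.
\]
Their category is denoted by $\LieC$.

We use an additive version of the functor-operads of \cite{MS}. An \emph{operad on $\C$} consists of the following data.
\begin{itemize}
\item For each non-empty finite set $S$, a functor $T_S\colon\C^S\to\C$, additive in each variable, which is the identity when $S$ is a singleton.
\item Natural relabelling isomorphisms, depending functorially on bijections of finite sets.
\item For each partition $(S_j)_{j\in J}$ of $S$ into non-empty blocks, a natural \emph{composition} $\gamma\colon T_J\big((T_{S_j}(X))_{j\in J}\big)\to T_S(X)$.
\end{itemize}
Here $T_{S_j}(X)$ is formed from the restriction of the family $X=(X_s)_{s\in S}$ to $S_j$. Composition is required to be associative, to be compatible with relabelling, and to be the identity for the two trivial partitions. We write $T(X,Y)$ for $T_{\{1,2\}}(X,Y)$.

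A \emph{$T$-algebra} is an object $A$ with operations $a_S\colon T_S(A,\dots,A)\to A$ which are invariant under relabelling, compatible with $\gamma$, and equal to the identity for singletons. It is \emph{abelian} if $a_S=0$ whenever $|S|\geq2$. A family of morphisms $X_s\to A$ of $\C$ \emph{induces} a morphism $T_S(X)\to A$ by means of $a_S$. The forgetful functor $\Alg(T)\to\C$ creates finite limits and reflects isomorphisms. Hence $\Alg(T)$ is finitely complete, pointed and protomodular.

\begin{example}\label{ex:operad}
Let $P$ be a symmetric operad with $P(0)=0$ in an additive, cocomplete, closed symmetric monoidal category with kernels. Let $\C$ be the category of left modules over the monoid $P(1)$. Then
\[
T_S(X)=P(S)\t_{P(1)^{\t S}}\bigotimes_{s\in S}X_s
\]
is an operad on $\C$ whose algebras are the $P$-algebras. The category $\C$ is cocomplete and has kernels. Each $T(X,-)$ is given by tensoring with a $P(1)$-bimodule, so it has a right adjoint.
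\end{example}

\begin{example}
Let $\oLie$ be the operad of abelian groups generated by an antisymmetric bracket satisfying the Jacobi identity. The group $\oLie(S+x)$ is free on the monomials
\begin{equation}\label{eq:basis}
[s_1,[s_2,\dots,[s_n,x]\dots]],
\end{equation}
where $(s_1,\dots,s_n)$ runs through the orderings of $S$ \cite{Reutenauer}. For a symmetric semigroupal structure $\Cb$, the formula $\LL^{\Cb}_S(X)=\oLie(S)\t_{\mathbb Z}\bigotimes_{s}X_s$ defines an operad on $\C$, and $\Alg(\LL^{\Cb})=\LieC$.
\end{example}

Our test objects will be the \emph{square-free algebras}
\[
\Lambda_S(X)=\bigoplus_{\emptyset\neq U\subseteq S}T_U(X).
\]
On a summand $T_J((T_{U_j}(X))_j)$, the operation $a_J$ is $\gamma$ if the sets $U_j$ are pairwise disjoint, and zero otherwise. The algebra axioms follow at once from the axioms for $\gamma$. The inclusion of $T_U(X)$ is induced by the inclusions of the $X_s$, so an algebra morphism out of $\Lambda_S(X)$ is determined by its restrictions to the $X_s$. For $S'\subseteq S$, projection and inclusion make $\Lambda_S(X)$ a point over $\Lambda_{S'}(X)$. Finally, $\Lambda_{\{s\}}(X)$ is the abelian algebra $X_s$.

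\section{Combs and the pentagon}\label{combs}
Let $T$ be an operad on $\C$ and $X$ a family indexed by $S+x$. For a sequence $w=(s_1,\dots,s_n)$ of distinct elements of $S$, put
\[
T_{w,x}=T(X_{s_1},T(X_{s_2},\dots,T(X_{s_n},X_x)\dots)).
\]
Iterated composition gives the \emph{comb map}
\[
\kappa_{S,x}\colon\bigoplus_{w\text{ an ordering of }S}T_{w,x}\longrightarrow T_{S+x}(X).
\]
For $s\in S$, let $X^s$ be the family indexed by $S$ in which $X_s$ is replaced by $T(X_s,X_x)$. When $S\neq\emptyset$, composition also gives the \emph{Leibniz map}
\[
\lambda_{S,x}\colon\bigoplus_{s\in S}T_S(X^s)\longrightarrow T_{S+x}(X).
\]
Sorting the orderings by their last element shows that $\kappa_{S,x}$ is $\lambda_{S,x}$ preceded by the sum of the comb maps $\kappa_{S\setminus\{s\},s}$ of the families $X^s$. By induction, \emph{if all Leibniz maps are invertible, then so are all comb maps}.

\begin{proposition}\label{prop:comb}
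All comb maps of $T$ are invertible if and only if $T(-,-)$ is the tensor product of a symmetric semigroupal structure $\Cb$ such that $T\cong\LL^{\Cb}$.
\end{proposition}
\begin{proof}
The comb maps of $\LL^{\Cb}$ are invertible because \eqref{eq:basis} is a basis. Conversely, suppose that those of $T$ are invertible. Put $X\t Y=T(X,Y)$, let $\tau\colon X\t Y\to Y\t X$ be the relabelling isomorphism, and put $\sigma=-\tau$.

Given $X_1,X_2,X_3$ and $\{i,j,k\}=\{1,2,3\}$, let $M_i=X_i\t(X_j\t X_k)$, identified by means of $\tau$ with the three objects obtained from it by interchanging factors. Let $\gamma_i\colon M_i\to T_{\{1,2,3\}}(X)$ be the composition. For $i\neq j$, the morphism $M_i\oplus M_j\to T_{\{1,2,3\}}(X)$ with components $\gamma_i,\gamma_j$ is a comb map, hence invertible. So there are unique morphisms $\phi_{ji}\colon M_i\to M_j$ with $\phi_{ii}=\id$ and
\begin{equation}\label{eq:phi}
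\gamma_1\phi_{1i}+\gamma_2\phi_{2i}+\gamma_3\phi_{3i}=0.
\end{equation}
By uniqueness they are natural and compatible with relabelling. For any $i$ and $k$ we have $\sum_j\gamma_j(\phi_{jk}\phi_{ki}-\phi_{ji})=0$. The term with $j=k$ is zero, so the other two differences are zero as well. Thus $\phi_{jk}\phi_{ki}=\phi_{ji}$, and the $\phi_{ji}$ are isomorphisms. Define
\[
\alpha=-\phi_{31}\colon X_1\t(X_2\t X_3)\to(X_1\t X_2)\t X_3.
\]
The two sides of the hexagon axiom are $-\phi_{23}\phi_{31}$ and $-\phi_{21}$, which are equal.

For the pentagon, put $\beta=\alpha^{-1}=-\phi_{13}$. Equation \eqref{eq:phi} for $i=3$ is a rewriting rule
\[
(uv)w\ \rightsquigarrow\ u(vw)+v(uw)
\]
whose first component is $\beta$. Since $\gamma$ is associative, the rule can be applied anywhere in a bracketed word without changing the resulting morphism into $T_S(X)$. We expand $((ab)c)x$ into combs ending in $x$ in two ways. First,
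\[
((ab)c)x\rightsquigarrow(ab)(cx)+c((ab)x)\rightsquigarrow a(b(cx))+b(a(cx))+c(a(bx))+c(b(ax)).
\]
The component on $a(b(cx))$ is $\beta\beta$. Secondly,
\begin{align*}
((ab)c)x&\rightsquigarrow(a(bc))x+(b(ac))x\\
&\rightsquigarrow a((bc)x)+(bc)(ax)+b((ac)x)+(ac)(bx).
\end{align*}
After one more step, the last three terms give combs which end in $ax$, begin with $b$, and end in $bx$, respectively. So only the first contributes to $a(b(cx))$, and its contribution is $(\id\t\beta)\beta(\beta\t\id)$. As the comb map is a monomorphism, the two components agree. This is the pentagon axiom, and we obtain a symmetric semigroupal structure $\Cb$.

The binary operation $b$ of any $T$-algebra satisfies $b\tau=b$, that is, $b(\id+\sigma)=0$. Since $\sigma\alpha$ is $\phi_{31}$ and $(\sigma\alpha)^2$ is $\phi_{21}$, equation \eqref{eq:phi} for $i=1$ gives the Jacobi identity for $b$. In particular $\Lambda_S(X)$ is a Lie algebra in $\Cb$, and the inclusions of the $X_s$ induce a morphism $\psi_S\colon\LL^{\Cb}_S(X)\to\Lambda_S(X)$. On a Lie monomial, $\psi_S$ is the iterated composition along the corresponding binary tree. Hence it lands in $T_S(X)$, and $\psi$ is a morphism of operads $\LL^{\Cb}\to T$. It carries the comb maps of $\LL^{\Cb}$ to those of $T$, so it is an isomorphism.
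\end{proof}

For operads of vector spaces we can say more. We need the following consequence of \cite[Section~5]{Davydov}, where a theorem of Baaj and Skandalis is extended to arbitrary fields. Let $V\neq0$ be a finite-dimensional vector space and $\Phi$ an automorphism of $V\t V$ such that
\begin{equation}\label{eq:pentagon}
\Phi_{12}\Phi_{13}\Phi_{23}=\Phi_{23}\Phi_{12}.
\end{equation}
Then there is a non-zero $e\in V$ with $\Phi(e\t v)=e\t v$ for all $v\in V$. Indeed, it is shown there that $V$ is the tensor product of a Hopf algebra with the space of all vectors having this property.

\begin{proposition}\label{prop:field}
Let $P$ be an operad of vector spaces over a field $\K$, with $P(0)=0$ and $P(1)=\K$.
\begin{enumerate}
\item Its comb maps are invertible if and only if $P$ is an aritywise tensor product $\oLie\t Q$, where $Q$ is an operad with $Q(0)=0$ and $Q(1)=\K$ whose partial compositions $Q(m)\t Q(n)\to Q(m+n-1)$, for $m,n\geq1$, are bijective.
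\item If this holds and $P(2)$ is finite-dimensional, then either $P\cong\oLie\t\K$ or $P(n)=0$ for all $n\geq2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The comb maps of $\oLie\t Q$ are invertible by \eqref{eq:basis}. Conversely, Proposition~\ref{prop:comb} gives a symmetric semigroupal structure with product $X\boxtimes Y=P(2)\t X\t Y$. Let $Q(S)$ be the $S$-fold $\boxtimes$-power of $\K$. The $\boxtimes$-product of any family $X$ is naturally $Q(S)\t\bigotimes_sX_s$. The coherence isomorphisms therefore make $Q$ an operad with bijective partial compositions, and evaluating $T\cong\LL^{\Cb}$ at $\K$ gives $P\cong\oLie\t Q$.

(2) If $V=Q(2)$ is zero, then so is $Q(n)$ for all $n\geq2$. Suppose that $V\neq0$, and regard the elements of $Q$ as operations. Define an automorphism $\Phi$ of $V\t V$ by
\[
\Phi(u\t v)=\sum u'\t v'\quad\text{if}\quad u(x,v(y,z))=\sum v'(u'(x,y),z).
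\]
The two ways of passing from the right-normed to the left-normed bracketing of four letters give \eqref{eq:pentagon}. So there is $e\neq0$ such that, for all $v\in V$,
\begin{equation}\label{eq:e}
e(x,v(y,z))=v(e(x,y),z)=v(y,e(x,z)).
\end{equation}
The second equality comes from applying the first to the opposite of $v$.

Taking $v=e$ gives $e(e(x,y),z)=e(y,e(x,z))=e(e(y,x),z)$. Partial compositions are injective, so $e$ is commutative. Then \eqref{eq:e} shows that $e(x,v(y,z))$ is symmetric in $x,y$ and in $x,z$, and hence in $y,z$. Thus every $v\in V$ is commutative. For $n\geq2$, the space $Q(n)$ is spanned by operations of the form $p(v(x_1,x_2),x_3,\dots,x_n)$. So one transposition acts trivially on it, and therefore all permutations do. In particular
\[
e(u(x,y),v(z,t))=e(v(x,y),u(z,t)),
\]
whence $u\t v=v\t u$ for all $u,v\in V$. It follows that $V=\K e$. As $e$ is commutative and associative, $Q$ is the commutative operad, and $P\cong\oLie\t\K$.
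\end{proof}

\section{Actions}\label{actions}
Let $\Cb$ be a symmetric semigroupal structure on $\C$ and $B$ a Lie algebra in $\Cb$. A \emph{$B$-module} is an object $M$ with a morphism $B\t M\to M$ satisfying $[b,b']m=b(b'm)-b'(bm)$. The rule $b(m\t n)=bm\t n+m\t bn$ lifts the structure $\Cb$ to the category $\Mod_B$ of $B$-modules.

As in \cite[Section~4]{GG}, taking kernels gives an equivalence between $\Pt_B(\LieC)$ and $\Lie(\Mod_B)$. No unit or colimit is involved in this. A point with kernel $X$ has underlying object $B\oplus X$, and its bracket is determined by those of $B$ and $X$ and by a morphism $B\t X\to X$. The mixed components of the Jacobi identity say precisely that $X$ is a module and that its bracket is a module morphism.

\begin{proposition}\label{prop:lacc}
If $\Cb$ is closed and $\C$ has countable products or countable coproducts, then $\LieC$ is \LACC.
\end{proposition}
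\begin{proof}
Fix $B$ in $\LieC$ and $X$ in $\C$. For a countable family of objects $V_j$, the functor $Y\mapsto\prod_j\hom(V_j\t Y,X)$ is represented by $\prod_jX^{V_j}$ or by $X^{\coprod_jV_j}$. Call a sequence of morphisms $f_n\colon B^{\t n}\t Y\to X$, $n\geq0$, \emph{admissible} if
\begin{equation}\label{eq:adm}
f_n(\dots,b,b',\dots,y)-f_n(\dots,b',b,\dots,y)=f_{n-1}(\dots,[b,b'],\dots,y)
\end{equation}
for all $n\geq2$ and all pairs of adjacent positions. Here $B^{\t0}\t Y$ means $Y$. The functor of admissible sequences is the kernel of a natural transformation between representable functors. So it is represented by an object $RX$, with a universal sequence $(e_n)$.

Define $B\t RX\to RX$ by the admissible sequence
\[
e_n(b_1,\dots,b_n,br)=e_{n+1}(b_1,\dots,b_n,b,r).
\]
Equation \eqref{eq:adm} in the last two positions says that $RX$ is a module. If $M$ is a module and $f\colon M\to X$ is a morphism of $\C$, then the sequence $f(b_1(\cdots(b_nm)))$ is admissible. It defines the unique module morphism $\tilde f\colon M\to RX$ with $e_0\tilde f=f$.

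Now let $X$ be a Lie algebra. Give $RX$ the unique bracket which is a module morphism and satisfies $e_0[r,r']=[e_0r,e_0r']$. The Lie identities are equations between module morphisms into $RX$ which hold after composing with $e_0$, so they hold. For the same reason, if $M$ lies in $\Lie(\Mod_B)$, then $\tilde f$ preserves brackets exactly when $f$ does. Thus $\Ker_B$ has a right adjoint, and \cite[Theorem~5.1]{Gray2012} applies.
\end{proof}

\begin{proposition}\label{prop:closed}
The category $\LieC$ is action representable if and only if $\Cb$ is closed. If $\LieC$ is \LACC, then $\Cb$ is closed.
\end{proposition}
\begin{proof}
Suppose that $\Cb$ is closed and let $X$ be a Lie algebra. The functor sending $Y$ to the set of morphisms $Y\t X\to X$ with $y[x,x']=[yx,x']+[x,yx']$ is represented by the kernel $D$ of a morphism $X^X\to X^{X\t X}$. A commutator of derivations is a derivation, so $[d,d']x=d(d'x)-d'(dx)$ defines a Lie bracket on $D$. Lie algebra morphisms $B\to D$ are exactly the $B$-module structures on $X$ for which the bracket is a module morphism. So $D$ represents the split extensions with kernel $X$.

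Conversely, let $D$ represent the split extensions with abelian kernel $X\oplus Z$. A morphism $Y\t X\to Z$, extended by zero, makes $X\oplus Z$ a module over the abelian Lie algebra $Y$, and so is classified by a morphism $Y\to D$. It is recovered from that morphism as a component of the universal action $D\t(X\oplus Z)\to X\oplus Z$. Hence $\hom(-\t X,Z)$ is a retract of $\hom_{\C}(-,D)$, and is representable.

Finally, suppose that $\LieC$ is \LACC. The abelian group objects in $\Lie(\Mod_B)$ are those with zero bracket, that is, the modules. Change-of-base functors and their right adjoints preserve finite products, and so preserve abelian group objects. Hence, for any abelian Lie algebra $V$, both the trivial module functor $\C\to\Mod_V$ and the forgetful functor $\Mod_V\to\C$ have right adjoints.

Apply the first of these adjoints to the module $M\oplus N$ defined by a morphism $g\colon V\t M\to N$. We find that
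\begin{equation}\label{eq:ann}
Y\longmapsto\{y\colon Y\to M\mid g(\id\t y)=0\}
\end{equation}
is a retract of a representable functor, and so is representable, for every $V$ and $g$.

Let $R$ be the second adjoint. Make $Y\oplus(V\t Y)$ a $V$-module by means of the identity of $V\t Y$. Module morphisms from it to $RX$ correspond to morphisms $y\colon Y\to RX$ with $v(v'y)=0$. By \eqref{eq:ann}, applied with $V\t V$ in place of $V$, these form a representable functor of $Y$. By adjunction, that functor is $\hom(-,X)\times\hom(V\t-,X)$. Its retract $\hom(V\t-,X)$ is therefore representable.
\end{proof}

We now turn to an arbitrary operad $T$ on $\C$. In the next two proofs we show that a morphism is invertible by showing that it is both a split monomorphism and an epimorphism.

\begin{proposition}\label{prop:leibniz}
If $\Alg(T)$ is \LACC, then all Leibniz maps of $T$ are invertible.
\end{proposition}
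\begin{proof}
We use induction on $|S|$. For $|S|=1$ the map $\lambda=\lambda_{S,x}$ is the identity, so let $|S|\geq2$. Let $B$ be the abelian algebra $X_x$. For $s\in S$, the algebra $\Lambda_{\{s,x\}}(X)$ is a point over $B$ with abelian kernel $M_s=X_s\oplus T(X_s,X_x)$.

Let $H=\Lambda_S((M_s)_{s\in S})$. Let $D$ be the point assigned to $H$ by the right adjoint of $\Ker_B$, with counit $\epsilon\colon\Ker_BD\to H$. The inclusions $M_s\to H$ transpose to morphisms of points $f_s\colon\Lambda_{\{s,x\}}(X)\to D$. Their restrictions to the $X_s$, together with the section $X_x\to D$, induce a morphism $h\colon T_{S+x}(X)\to D$, which lands in $\Ker_BD$. On $T_S(X^s)$, the composite $h\lambda$ is induced by the restrictions of the $f_t$ to the objects $X^s_t\subseteq M_t$, all of which land in $\Ker_BD$. So $\epsilon h\lambda$ is the inclusion of the direct summand $\bigoplus_sT_S(X^s)$ of $T_S((M_s)_s)\subseteq H$. Hence $\lambda$ is a split monomorphism.

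Suppose that $g\colon T_{S+x}(X)\to Z$ satisfies $g\lambda=0$. Let $N$ be the kernel of the point $\Lambda_{S+x}(X)$ over $B$, and extend $g$ by zero to $g'\colon N\to Z$. An operation of $N$ of arity at least two lands in $T_{S+x}(X)$ only for a partition of $S+x$ having a block $S'+x$ with $\emptyset\neq S'\subsetneq S$. Since $\lambda_{S',x}$ is invertible, such an operation factors through $\lambda$. So $g'$ is an algebra morphism into the abelian algebra $Z$, and it vanishes on each $M_s$. The inclusions $\Lambda_{\{s,x\}}(X)\to\Lambda_{S+x}(X)$ are jointly epimorphic in $\Pt_B$, and the left adjoint $\Ker_B$ preserves this property. Hence $g=0$.
\end{proof}

\begin{proposition}\label{prop:ar}
If $\Alg(T)$ is action representable, then all comb maps of $T$ are invertible.
\end{proposition}
\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Write $\kappa=\kappa_{S,x}$.

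Let $M$ be the abelian algebra $\bigoplus_wT_{w,x}$, where $w$ runs through all sequences of distinct elements of $S$, including the empty one. For $s\in S$ we have
\[
M=M_s\oplus T(X_s,M_s)\oplus M'_s,
\]
where the first summand collects the sequences without $s$ and the second those beginning with $s$. The product of the square-free algebra on the pair $(X_s,M_s)$ with the abelian algebra $M'_s$ is a split extension of $X_s$ with kernel $M$. Each of these extensions maps into the universal split extension $D$ with kernel $M$, by a morphism which is the identity on $M$. The resulting morphisms $X_s\to D$, together with $X_x\to M\to D$, induce $h\colon T_{S+x}(X)\to M$. By construction $h\kappa$ is the inclusion of the summands indexed by the orderings of $S$. So $\kappa$ is a split monomorphism.

Suppose that $g\colon T_{S+x}(X)\to Z$ satisfies $g\kappa=0$. Regard $Z$ as an abelian algebra, and $A=\Lambda_{S+x}(X)\times Z$ as a point over $B=\Lambda_S(X)$. Its kernel $N=\bigoplus_{S'\subseteq S}T_{S'+x}(X)\oplus Z$ is abelian. Let $k\colon N\to A$ be the inclusion, let $g'$ be the endomorphism of $N$ whose only non-zero component is $g$, and let $\theta$ be the automorphism $\id+g'$. Then $k$ and $k\theta$ define two split extensions of $B$ with kernel $N$.

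Pull the point $A$ back along $X_s\to B$. In the resulting algebra $X_s\oplus N$, the only non-zero operations of arity at least two are the compositions
\[
T(X_s,T_{S'+x}(X))\to T_{S'+s+x}(X),\qquad s\notin S'.
\]
They do not involve $Z$. They are also annihilated by $g'$, since for $S'+s=S$ they factor through $\kappa$ by induction. So $\id\oplus\theta$ is an automorphism of this pullback.

The morphisms classifying our two extensions therefore agree on every $X_s$, and hence are equal. Thus $\theta$ extends to an automorphism of the point $A$. This automorphism fixes $B$ and $X_x$, so it fixes $T_{S+x}(X)$. Hence $g=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theorem:main}
Let $T$ be an operad on an additive category $\C$ with kernels. The following are equivalent:
\begin{enumerate}
\item $\Alg(T)$ is action representable;
\item the comb maps of $T$ are invertible and each $T(X,-)$ has a right adjoint;
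\item $T\cong\LL^{\Cb}$, and so $\Alg(T)\cong\LieC$, for a closed symmetric semigroupal structure $\Cb$ on $\C$.
\end{enumerate}
These conditions hold whenever $\Alg(T)$ is \LACC. If $\C$ has countable products or countable coproducts, they are equivalent to $\Alg(T)$ being \LACC.
\end{theorem}
\begin{proof}
Conditions (2) and (3) are equivalent by Proposition~\ref{prop:comb}. Condition (3) implies (1) by Proposition~\ref{prop:closed}, and it implies \LACC{} under the extra hypothesis by Proposition~\ref{prop:lacc}. If $\Alg(T)$ is action representable or \LACC, then its comb maps are invertible by Proposition~\ref{prop:ar} or Proposition~\ref{prop:leibniz}. So $T\cong\LL^{\Cb}$ by Proposition~\ref{prop:comb}, and $\Cb$ is closed by Proposition~\ref{prop:closed}.
\end{proof}

For an operad $P$ as in Example~\ref{ex:operad}, the required adjoints and coproducts always exist. Thus \LACC, action representability and invertibility of the comb maps are equivalent for $P$. The theorem of \cite{GG} is the case of the Lie operad.

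A variety of algebras over a field is \emph{operadic} if it is defined by multilinear identities, as is always the case in characteristic zero. Write $\qLie_{\K}$ for the variety of \emph{quasi-Lie algebras}, defined by antisymmetry and the Jacobi identity, and $\Lie_{\K}$ for its subvariety defined by $[x,x]=0$. They coincide unless $\K$ has characteristic $2$. Theorem~\ref{theorem:main} and Proposition~\ref{prop:field} give:

\begin{corollary}\label{cor:operadic}
Let $\V$ be an operadic variety over any field $\K$, whose operations are multilinear of arity at least two, only finitely many being binary. Then $\V$ is action representable if and only if it is \LACC, if and only if either all its operations vanish or it is term equivalent to $\qLie_{\K}$.\qed
\end{corollary}

\section{Varieties of algebras}\label{varieties}
In this section $\K$ is any field, $\Omega$ is a finite set of multilinear operations of arity at least two, and $\V$ is a variety of $\Omega$-algebras over $\K$ defined by arbitrary identities. Until Theorem~\ref{theorem:varieties}, \emph{we assume that $\V$ is \LACC{} and that not all operations vanish in $\V$}.

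Polynomials are elements of absolutely free $\Omega$-algebras, and $F(S)$ is the free algebra of $\V$ on a set $S$ of letters. For a subspace $N$ of an algebra, $N^2$ is the span of the values of the operations on elements of $N$. An element is \emph{central} if every operation having it as an argument vanishes.

By putting letters equal to zero and subtracting, one sees that the part of an identity involving exactly a given set of letters is again an identity. Let $I(S)$ be the space of those components of identities which are multilinear in the letters $S$. These spaces form an ideal $I$ in the free operad on $\Omega$, and we write $P$ for the quotient. The elements of $I$ need not be identities of $\V$.

Write $B\flat C$ for the kernel of the retraction $B+C\to B$. The functor $B\flat-$ is the composite of $\Ker_B$ with its left adjoint, so it preserves coproducts. For disjoint sets $S$ and $Y$, let $N_Y=F(S)\flat F(Y)$ be the ideal of $F(S\cup Y)$ generated by $Y$; the set $S$ will be clear from the context. Then
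\begin{equation}\label{eq:coprod}
N_Y=\coprod_{y\in Y}N_y.
\end{equation}
A \emph{block} is a monomial containing exactly one letter of $Y$, possibly several times. A monomial is \emph{separated} if it is a block or is built from blocks by operations.

\begin{lemma}\label{lem:sep}
In $\V$, a monomial $m$ containing a letter of $Y$ is a linear combination of separated monomials in the same letters, each letter occurring at least as often as in $m$. If letters of $Y$ occur at least twice in $m$, then $m\in N_Y^2$.
\end{lemma}
\begin{proof}
Both statements are preserved when letters of $S$, or letters of $Y$, are identified. So we may assume that $m$ is multilinear. By \eqref{eq:coprod} it is a combination of separated monomials, and we may keep only those involving exactly the letters of $m$. A separated monomial containing two different letters of $Y$ lies in $N_Y^2$.
\end{proof}

\begin{lemma}\label{lem:P}
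Either $P\cong\oLie\t\K$, or $P(n)=0$ for all $n\geq2$.
\end{lemma}
\begin{proof}
If $P(1)=0$ then $P=0$, so assume that $P(1)=\K$. By Proposition~\ref{prop:field} it suffices to show that each Leibniz map $\lambda=\lambda_{Y,b}$ of $P$ is bijective, and we may take all the objects to be $\K$. We use \eqref{eq:coprod} with $S=\{b\}$. The image of $\lambda$ is spanned by the multilinear separated monomials. Taking multilinear components in Lemma~\ref{lem:sep} shows that $\lambda$ is surjective.

Put $M_y=P(\{y\})\oplus P(\{y,b\})$. The square-free $P$-algebra $H=\Lambda_Y((M_y)_y)$ lies in $\V$. To see this, choose bases of the $M_y$, and divide the free algebra of $\V$ on their union by the monomials to which one basis contributes at least twice. The surviving monomials are multilinear, and the relations between them are exactly those in $I$. So the quotient is $H$.

Taking multilinear components defines linear maps $N_y\to M_y$ which vanish on $N_y^2$. By \eqref{eq:coprod} they give an algebra morphism $N_Y\to H$. Let $\pi$ be its composite with the projection onto $\bigoplus_yP(Y)\t P(\{y,b\})$, which is the domain of $\lambda$. Then $\pi$ annihilates every separated monomial which is not multilinear in $Y+b$. By Lemma~\ref{lem:sep}, it annihilates every monomial which is not multilinear in $Y+b$. Since it annihilates identities, it annihilates $I(Y+b)$. It therefore induces a map on $P(Y+b)$, and this map is a left inverse of $\lambda$.
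\end{proof}

To pass from $P$ back to $\V$ we need to control the values of $I$. Call an element $a$ of an algebra $A$ \emph{rigid} if $g(a)-g'(a)\in M^2$ whenever $g$ and $g'$ are parallel morphisms of $\V$ with domain $A$ which are congruent modulo an ideal $M$. Rigid elements form a subspace, and are preserved by morphisms.

\begin{lemma}\label{lem:rigid}
Rigid elements are central.
\end{lemma}
\begin{proof}
By a \emph{cogroup} we mean an algebra $C$ together with an abelian group structure on $\hom(C,X)$, natural in $X$. Its neutral element is necessarily the zero morphism. The free algebra on one letter is a cogroup.

Let $\hat R_BX$ be the point assigned to $X$ by the right adjoint of $\Ker_B$. Write $\iota$ for its section, $R_BX$ for its kernel, and $\epsilon\colon R_BX\to X$ for the counit. Since $\hom(C,R_BX)\cong\hom(B\flat C,X)$, the algebra $B\flat C$ is a cogroup whenever $C$ is.

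For $g\colon B\to X$, the point $(B\times X,\pi_1,\langle\id,g\rangle)$ has kernel $X$. Transposing $\id_X$ gives a morphism from this point to $\hat R_BX$, which restricts to a section $c_g\colon X\to R_BX$ of $\epsilon$. For $\phi\colon B\to B'$, transposing $\epsilon$ gives a morphism of points $\phi^*\hat R_{B'}X\to\hat R_BX$, which restricts to $R_\phi\colon R_{B'}X\to R_BX$. This is contravariantly functorial in $\phi$, and the zero morphism gives $c_0\epsilon$.

\emph{Step 1.} Let $B$ be a cogroup and $C$ any algebra. Let $v(x,x',g,h)\in X$ be defined naturally in $X$, for $x,x'\in X$, $g\colon B\to X$ and $h\colon C\to X$, and be additive in each of $x$, $x'$ and $g$. We claim that
\[
\epsilon v(r,r',\iota,h)=0\qquad\text{for all } r,r'\in\ker\epsilon \text{ and } h\colon C\to R_BX.
\]
Here $v$ is computed in $\hat R_BX$; its value lies in $R_BX$ by naturality and additivity in $x$. For $\phi\colon B\to B'$ and arguments $\tilde r,\tilde r',\tilde h$ in $R_{B'}X$, naturality along the two morphisms out of $\phi^*\hat R_{B'}X$ gives
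\begin{equation}\label{eq:nat}
\epsilon v(\tilde r,\tilde r',\iota\phi,\tilde h)=\epsilon v(R_\phi\tilde r,R_\phi\tilde r',\iota,R_\phi\tilde h).
\end{equation}
Take $B'=B+B$, with coprojections $i_1,i_2$ and the corresponding retractions $p_1,p_2$. Put $\tilde r=R_{p_1}r$, $\tilde r'=R_{p_2}r'$ and $\tilde h=R_{p_1}h$. For $\phi=i_1+i_2$ we have $p_1\phi=p_2\phi=\id$, so \eqref{eq:nat} equals $\epsilon v(r,r',\iota,h)$. For $\phi=i_1$ it is zero, since $R_{i_1}\tilde r'=c_0\epsilon r'=0$. Likewise it is zero for $\phi=i_2$. The left-hand side is additive in $\phi$, which proves the claim.

\emph{Step 2.} Let $a\in A$ be rigid, and let $C_1,\dots,C_k$ be cogroups with $k\geq1$. Let $w(x,g_1,\dots,g_k)\in X$ be defined naturally in $X$, for $x\in X$ and $g_i\colon C_i\to X$, and be additive in each variable. We show by induction on $k$ that $w(a,g_1,\dots,g_k)=0$. The lemma is the case where $w$ is an operation.

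Put $B=C_1$ and $c=c_{g_1}$. Naturality along $B\times A\to\hat R_BA$ gives
\begin{equation}\label{eq:w}
w(a,g_1,\dots,g_k)=\epsilon w(ca,\iota,cg_2,\dots,cg_k).
\end{equation}
The morphisms $c$ and $c_0$ are congruent modulo $\ker\epsilon$. So $ca-c_0a$ is a sum of terms $\omega(r,r',\dots)$ with $\omega\in\Omega$ and all arguments in $\ker\epsilon$. We apply Step~1 to $w(\omega(x,x',\dots),g,\dots)$, collecting the omitted arguments into $h$. It shows that we may replace $ca$ by $c_0a$ in \eqref{eq:w}.

If $k=1$, then $\epsilon w(c_0a,\iota)=w(a,0)=0$, by \eqref{eq:w} for $g_1=0$. If $k>1$, then $\epsilon w(c_0x,\iota,h_2,\dots,h_k)$ is a natural multi-additive function of $x\in X$ and of $h_i\in\hom(C_i,R_BX)\cong\hom(B\flat C_i,X)$. It vanishes at $x=a$ by induction.
\end{proof}

We record one source of rigid elements:
\begin{equation}\label{eq:prim}
\text{if a polynomial $f$ is linear in $x$ and lies in $N_x^2$, then it is rigid.}
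\end{equation}
Indeed, $N_x$ is a cogroup with comultiplication given by $x\mapsto x+x'$, and linearity gives $g(f)-g'(f)=(g-g')(f)$ for morphisms $g,g'$ out of $N_x$. If $g$ and $g'$ are congruent modulo $M$, then the morphism $g-g'$ takes values in $M$ by naturality, so $(g-g')(f)\in M^2$.

Let $Z_0$ be the space of identities. Let $Z_{k+1}$ consist of the polynomials $f$ such that every operation, applied to $f$ and to new letters in any order, gives an element of $Z_k$.

\begin{lemma}\label{lem:Z}
We have $I(S)\subseteq Z_{|S|}$ for all $S$, and $P\cong\oLie\t\K$.
\end{lemma}
\begin{proof}
Let $f_1$ denote the component of degree one in a letter $x$ of a polynomial $f$. If $f$ is an identity, then so is its component of degree zero in $x$. Hence $f_1\in N_x^2$ by Lemma~\ref{lem:sep}, and $f_1\in Z_1$ by \eqref{eq:prim} and Lemma~\ref{lem:rigid}. Taking this component commutes with applying an operation with new letters. By induction, $f\in Z_k$ implies $f_1\in Z_{k+1}$. Treating the letters of $S$ one at a time gives $I(S)\subseteq Z_{|S|}$.

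Suppose that $P(n)=0$ for all $n\geq2$. Then each operation lies in $I$, hence in some $Z_k$. As $\Omega$ is finite, all monomials of sufficiently large degree vanish in $\V$. On the other hand, each $\omega(x_1,\dots,x_n)$ equals in $\V$ a combination of monomials of degree greater than $n$ containing all the $x_i$. So every monomial of degree at least two is a combination of monomials of larger degree. Hence all operations vanish, contrary to our assumption. Lemma~\ref{lem:P} now applies.
\end{proof}

Choose a binary operation $[-,-]$ in $\Omega$ with non-zero class in $P(2)$, and normalise the isomorphism $P\cong\oLie\t\K$ so that it corresponds to the Lie bracket. Every Lie algebra thereby becomes an $\Omega$-algebra, and every polynomial $f$ has an image $\bar f$ in the free Lie algebra $L$ of $\Lie_{\K}$ on countably many letters. Put $q(x)=[x,x]$.

We use the following standard form of linearisation.
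\begin{itemize}
\item[(L)] A non-zero subspace of $L$ which is stable under substituting zero or sums of letters for letters contains a non-zero multilinear element.
\end{itemize}
To see this, take a non-zero element and a multidegree $(d_i)$ of maximal total degree occurring in it. Replace the $i$th letter by a sum of $d_i$ new letters, and keep the part involving all the new letters. This part is multilinear, and it is visibly non-zero in the free associative algebra.

\begin{lemma}\label{lem:kernel}
Every Lie algebra belongs to $\V$. An element $f$ of a free algebra of $\V$ with $\bar f=0$ is rigid.
\end{lemma}
\begin{proof}
A multilinear element of $\{\bar f\mid f\text{ an identity}\}$ is the image of an element of $I$, so it is zero. The first statement follows by (L).

Let $f\in I(S+x)$, so that $f\in Z_n$ for some $n$. Suppose that $f\notin N_x^2$. Then there is a morphism from $N_x$ to the abelian subalgebra $\K t$ of $L$ sending $f$ to the letter $t$. By \eqref{eq:coprod} it extends to a morphism $N_{\{x,z_1,\dots,z_n\}}\to L$ sending each new letter $z_i$ to itself. This sends $[z_n,\dots,[z_1,f]\dots]=0$ to $[z_n,\dots,[z_1,t]\dots]\neq0$, a contradiction. So $f\in N_x^2$, and $f$ is rigid by \eqref{eq:prim}.

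In particular $[y,x]+[x,y]\in N_x^2$. Thus, for $m$ in an ideal $M$ of any algebra,
\[
q(a+m)-q(a)=[a,m]+[m,a]+[m,m]\in M^2,
\]
and $q(x)$ is rigid as well. The kernel of $f\mapsto\bar f$ is the ideal generated by the values of $I$ and of $q$. These values are rigid, hence central, so they span that ideal.
\end{proof}

For a word $u=s_1\cdots s_n$ in $S$, possibly empty, write $uy=[s_1,[\dots,[s_n,y]\dots]]$. By Lazard's elimination theorem \cite{Reutenauer}, the elements $uy$ with $y\in Y$ freely generate the ideal generated by $Y$ in the free Lie algebra on $S\cup Y$. Let $W$ be a set of new letters $t_{u,y}$, and let $\rho\colon F(W)\to N_Y$ send $t_{u,y}$ to $uy$.

\begin{lemma}\label{lem:rho}
The morphism $\rho$ is surjective. If $\rho(f)$ is zero, or more generally is a combination of monomials of total degree one in $Y$, then $f=\sum_{t\in W}f_t(t)$ for additive polynomials $f_t$ in one letter.
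\end{lemma}
\begin{proof}
Let $Z=\{f\in N_Y\mid\bar f=0\}$. By elimination, $N_Y=\operatorname{im}\rho+Z$. The elements of $Z$ are central, so $N_Y^2\subseteq\operatorname{im}\rho$. The identity of $F(S\cup Y)$ and the endomorphism putting $Y=0$ are congruent modulo $N_Y$, so rigidity gives $Z\subseteq N_Y^2$. Thus $\rho$ is surjective.

By elimination and Lemma~\ref{lem:kernel}, the kernel $E$ of $\rho$ consists of rigid elements. Using primes for second copies, the kernel of
\[
\rho+\rho\colon F(W\cup W')\to N_Y+N_{Y'}\cong N_{Y\cup Y'}
\]
is the ideal generated by $E$ and $E'$, which is $E+E'$ by centrality. By hypothesis it contains $f(W+W')-f(W)-f(W')$. Putting $W'=0$, and then $W=0$, shows that both summands of this element are zero. So $f$ is additive in $W$, and we obtain $f_t$ by putting all letters other than $t$ equal to zero.
\end{proof}

In characteristic $2$, let $\qLie'_{\K}$ be the subvariety of $\qLie_{\K}$ defined by
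\[
[[x,y],[x,y]]=0.
\]
In any quasi-Lie algebra, $q$ is additive, satisfies $q(cx)=c^2q(x)$, and has central values by the Jacobi identity. In particular $\ker q$ is a subspace, and the values of $q$ span the kernel of the map from a free quasi-Lie algebra to the free Lie algebra.

\begin{theorem}\label{theorem:varieties}
Let $\V$ be a variety over any field $\K$, with finitely many multilinear operations of arity at least two, not all of which vanish. Then $\V$ is \LACC{} if and only if all its operations are polynomials in one binary operation, and forgetting the others identifies $\V$ with $\Lie_{\K}$ or, in characteristic $2$, with one of the three distinct varieties
\[
\Lie_{\K}\subsetneq\qLie'_{\K}\subsetneq\qLie_{\K}.
\]
\end{theorem}
\begin{proof}
Suppose that $\V$ is \LACC. Let $f\in I(S+x)$ with $S\neq\emptyset$. By Lemma~\ref{lem:rho} we have $f=\sum_uf_u(ux)$ in $\V$, with each $f_u(t)$ additive. Putting the letters of $S$ equal to zero shows that the empty word does not contribute. Since $\bar f=0$, each $f_u$ lies in $F(t)^2$.

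By Lemma~\ref{lem:kernel} the space $F(t)^2$ is central, so it is spanned by the elements $\omega(t,\dots,t)$ with $\omega\in\Omega$. Now $\omega$ is the sum of a multilinear polynomial in the bracket and an element $f$ of $I$. When all letters are put equal to $t$, each $ux$ with $u$ non-empty becomes central, so $f$ becomes zero. Hence $F(t)^2=\K q(t)$. We conclude that every $f\in I(S+x)$ with $S\neq\emptyset$ satisfies
\begin{equation}\label{eq:I}
f=\sum_{u\text{ non-empty}}c_u\,q(ux)\quad\text{in $\V$, with each $c_uq$ additive}.
\end{equation}
In particular, all operations are polynomials in the bracket, and we may forget the others.

Apply \eqref{eq:I} to $[x,y]+[y,x]=q(x+y)-q(x)-q(y)$. Either all the $c_u$ vanish or $q$ is additive. In both cases the bracket is antisymmetric, so $q$ is additive and $2q=0$. Let $J(x,y,z)\in I$ be the Jacobi polynomial.

\emph{Case 1: $q([x,y])=0$ holds in $\V$.} Then $J=0$ by \eqref{eq:I}. If the characteristic is not $2$, then $\V=\Lie_{\K}$. Otherwise $\Lie_{\K}\subseteq\V\subseteq\qLie'_{\K}$. Any further identity of $\V$ reduces in $\qLie'_{\K}$ to a combination $\sum c_iq(x_i)$, with the $x_i$ distinct letters. So $\V$ is one of these two varieties.

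\emph{Case 2: $q([x,y])=0$ does not hold in $\V$.} The characteristic is then $2$. As $q$ is additive and vanishes on central elements, $q(f)$ depends only on $\bar f$. Let $\tilde q$ be the $\K$-linear map from $L$ to the free algebra of $\V$ which agrees with $q$ on Lie polynomials with coefficients in $\mathbb F_2$. It commutes with substitutions of such polynomials.

We claim that $\tilde q$ is injective. If not, then by (L) its kernel contains a non-zero element $\sum_uc_u\,ux$, where $u$ runs through the orderings of a finite set $S$. Substitute $x=[y,z]$. We have $u[y,z]=\sum[u'y,u''z]$ in $L$, the sum being over all pairs of complementary subwords of $u$. So, for $Y=\{y,z\}$, the element
\[
f=\sum_uc_u\sum q([t_{u',y},t_{u'',z}])
\]
satisfies $\rho(f)=0$. It vanishes when all letters but one are put equal to zero, so $f=0$ by Lemma~\ref{lem:rho}. Choose $u$ with $c_u\neq0$, and put all letters except $t_{u,y}$ and $t_{\emptyset,z}$ equal to zero. This gives $q([t_{u,y},t_{\emptyset,z}])=0$, a contradiction.

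By \eqref{eq:I} we have $J=\tilde q(\ell)$ for some $\ell(x,y,z)\in L$. Since $\tilde q$ is injective, $\ell$ is additive in each letter and invariant under cyclic permutations, as $J$ is. Additivity forces $\ell$ to be multilinear, as one sees in the free associative algebra. Then $\ell=3\ell$ is the sum of its cyclic permutations, which is zero by the Jacobi identity in $L$. So $\V\subseteq\qLie_{\K}$. An identity of $\V$ vanishes in $L$, so in $\qLie_{\K}$ it reduces to $\sum c_jq(\ell_j)$, with the $\ell_j$ taken from a basis of the free Lie algebra over $\mathbb F_2$. By injectivity all $c_j$ are zero. Hence $\V=\qLie_{\K}$.

\emph{The converse.} The variety $\Lie_{\K}$ is \LACC{} by \cite{GrayLie}, and $\qLie_{\K}$ is \LACC{} by Proposition~\ref{prop:lacc}. Let $B$ and $X$ lie in $\qLie'_{\K}$, and let $RX$ be the quasi-Lie algebra constructed in that proposition. For $r\in RX$, the element $q(r)$ is central in $B\ltimes RX$. So $q(r)=0$ if and only if $e_0q(r)=q(e_0r)$ is zero. Consequently $q$ vanishes on $[RX,RX]$. The submodule
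\[
R'X=\{r\in RX\mid q(b_1(\cdots(b_nr)))=0\text{ for all $n\geq1$ and $b_i\in B$}\}
\]
therefore contains $[RX,RX]$, and is a subalgebra. Moreover $B\ltimes R'X$ lies in $\qLie'_{\K}$. A morphism into $B\ltimes RX$ from a point in $\qLie'_{\K}$ lands in $B\ltimes R'X$. So this point is the value at $X$ of a right adjoint of $\Ker_B$, and $\qLie'_{\K}$ is \LACC.

Finally, let $X$ have basis $x,z$, with $[x,x]=z$ and $z$ central. It lies in $\qLie'_{\K}$ but not in $\Lie_{\K}$. Let $B=\K b$ be abelian, and choose $r\in RX$ with $e_0(br)=x$. Then $q([b,r])\neq0$, so the quasi-Lie algebra $B\ltimes RX$ does not lie in $\qLie'_{\K}$.
\end{proof}

\section{Examples}\label{examples}
\begin{example}\label{ex:fd}
Finite-dimensional vector spaces form a closed symmetric monoidal abelian category $\Cb$, so $\LieC$ is action representable. It is not \LACC. Otherwise, as in the proof of Proposition~\ref{prop:closed}, the forgetful functor from modules over the one-dimensional abelian Lie algebra would have a right adjoint $R$. A nilpotent Jordan block of any size has a linear form which is non-zero on its socle, and so would embed in the finite-dimensional module $R\K$. Thus the hypothesis on products or coproducts cannot be removed from Theorem~\ref{theorem:main}.
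\end{example}

\begin{example}
Torsion abelian groups form a cocomplete abelian category which is closed under the usual tensor product. There is no unit, since $\mathbb Q/\mathbb Z\t X=0$ for every torsion group $X$. The structure is closed, with $Z^X$ the torsion subgroup of $\hom(X,Z)$. So torsion Lie algebras over $\mathbb Z$, in the sense of Section~\ref{algebras}, are \LACC{} and action representable. Similarly, taking $\t=0$ in Theorem~\ref{theorem:main} recovers both properties for every abelian category with countable products or coproducts.
\end{example}

\begin{example}\label{ex:weights}
Let $\K$ be any field, and let $Q(n)$ have as a basis the $n$-tuples of positive rational numbers with sum $1$. The usual composition of convex combinations,
\[
(p_1,\dots,p_n)\circ_i(r_1,\dots,r_m)=(p_1,\dots,p_ir_1,\dots,p_ir_m,\dots,p_n),
\]
is bijective on bases. By Proposition~\ref{prop:field} and Theorem~\ref{theorem:main}, the algebras over $\oLie\t Q$ form a \LACC{} and action representable variety. They are vector spaces with bilinear brackets $[-,-]_{a,b}$, indexed by positive rationals $a,b$ and depending only on $a/b$, such that $[x,y]_{a,b}=-[y,x]_{b,a}$ and
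\[
[x,[y,z]_{b,c}]_{a,b+c}+[y,[z,x]_{c,a}]_{b,c+a}+[z,[x,y]_{a,b}]_{c,a+b}=0.
\]
So the finiteness hypotheses in Corollary~\ref{cor:operadic} and Theorem~\ref{theorem:varieties} cannot be dropped.

This variety is not equivalent to $\LieC$ for any additive symmetric monoidal category $\Cb$ with a unit. An equivalence would restrict to abelian objects, so $\C$ would be equivalent to the category of vector spaces over $\K$. The unit is non-zero and has a commutative endomorphism ring, so it would be the simple object $E$. Consider the category of abelian group objects in $\Pt_E$, where $E$ is regarded as an abelian algebra. In $\LieC$ it is the category of objects with an endomorphism, so the self-extensions of the trivial module $E$ form a one-dimensional space over $\operatorname{End}(E)$. In our variety they form the dual of $Q(2)$, which is infinite-dimensional. Hence this example is not covered by \cite{GG}.
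\end{example}

\end{document}
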